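\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\title{Cutoff and a doubling law in the Bernoulli--Laplace model\\ with many urns and arbitrary transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A deck of $N$ cards is shuffled by repeatedly cutting it into piles, shuffling each pile perfectly, and moving cards between piles by a fixed rule. This is the Bernoulli--Laplace model with many urns. We treat all such rules at once, assuming only that every pile has at least $N^{1/2+\delta}$ cards. We prove that the deck is mixed by twice the time at which independent cards would be mixed, so that every rule has pre-cutoff. The factor two is attained, and the exponent $1/2$ cannot be lowered. For every reversible rule, and more generally every normal one, we find the total variation distance up to $o(1)$. This gives cutoff with a Gaussian profile whenever the mixing time diverges. With $o(\log N)$ piles we also determine the mixing time without normality. A final example shows that cutoff can fail in general.
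\end{abstract}

\section{Introduction}

We study the Bernoulli--Laplace model with any number of urns. A total of $N$ balls is divided among $m$ urns. In each round, a uniformly chosen set of $K_{ij}$ balls passes from urn $i$ to urn $j$, simultaneously for all $i,j$, in a way that preserves the size of each urn. The $(n,k)$-Bernoulli--Laplace model is the case of two urns of size $n$ with $K_{12}=K_{21}=k$.

The model describes how one shuffles a deck that is too large to hold: cut it into piles, shuffle each pile, move some cards between the piles, and repeat~\cite{NW}. A single card then performs a Markov chain on $m$ states, which is easy to analyze. The question is how far this small chain determines the mixing of the whole deck. We answer it for arbitrary transfer rules when the piles are larger than $\sqrt N$ by a power of $N$.

\subsection{Preliminaries}

The positions $1,\dots,N$ are partitioned into piles $A_1,\dots,A_m$. Let $n_i=|A_i|$ and $n=\min_i n_i$, and let $H\le S_N$ be the group of permutations preserving each pile. We write $\sigma(x)$ for the new position of the card in position $x$. The product $\sigma\sigma'$ means $\sigma$ followed by $\sigma'$. The uniform distribution on $S_N$ is $\pi$.

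Fix an integer $q\ge2$. A \emph{$q$-shuffle} is a product of finitely many independent random permutations, each of one of the following kinds:
\begin{itemize}
\item a deterministic permutation;
\item a uniform permutation of a fixed set of positions, of any size;
\item a permutation, with any law, of a fixed set of at most $q$ positions.
\end{itemize}
A \emph{round} is a product $u\tau u'$ of independent permutations, where $u,u'$ are uniform on $H$ and the \emph{transfer rule} $\tau$ is a $q$-shuffle. The model described above is the case of deterministic $\tau$. A product of independent rounds is again a round.

Let $\mu$ be the law of a round, and put
\[
d(t)=\|\mu^{*t}-\pi\|_{TV},\qquad \tmix(\epsilon)=\min\{t:\ d(t)\le\epsilon\}.
\]
Color each card by its initial pile. For $t\ge1$, the deck is uniform given the number of cards of each color in each pile. Hence $d(t)$ is also the distance from equilibrium of the urn chain started with one color in each urn. Any other coloring is a projection of the deck, and is no further from equilibrium. A sequence of models has \emph{cutoff} if $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for all $\epsilon\in(0,1)$. It has \emph{pre-cutoff} if the limit superior of this ratio is bounded uniformly in $\epsilon$.

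For a matrix, $\|\cdot\|_p$ is the Schatten norm, that is, the $\ell^p$ norm of the singular values. The operator norm is $\|\cdot\|_\op$, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. Let $P_\sigma(x,y)=\mathbf 1\{\sigma(x)=y\}$, and let $J$ be the $N\times N$ matrix with all entries $1/N$. For a round $\sigma$ define
\begin{equation}\label{eq:def}
M=\E P_\sigma,\qquad D=M-J,\qquad a(t)=N\|D^t\|_2^2 .
\end{equation}
Thus $M$ is the transition matrix of one card, and $a(t)$ is the sum of the $\chi^2$ distances of the $N$ individual cards after $t$ rounds. If the cards moved independently, their joint $\chi^2$ distance would lie between $a(t)$ and $e^{a(t)}-1$. We therefore regard
\[
t_*=\min\{t\ge1:\ a(t)\le1\}
\]
as the mixing time of independent cards. We write $\rho$ for the spectral radius of $D$, and $\gamma=\log(1/\rho)$.

These are all functions of an $m\times m$ matrix. For instance, if the piles are equal and $\tau$ is deterministic, then $D$ has the same nonzero eigenvalues and singular values as $(K_{ij}/n-1/m)_{i,j}$, and $D$ is normal exactly when $K$ is.

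\subsection{Previous results and statement of the main results}

For two urns, cutoff was proved by Diaconis and Shahshahani~\cite{DS87} for $k=1$, by Eskenazis and Nestoridi~\cite{EN} for $k=o(n)$, and by Alameda, Bang, Brennan, Herzog, Kritschgau and Sprangel~\cite{ABBHKS} for $k$ proportional to $n$. Unequal urns and colors are treated in~\cite{Gr}. The Gaussian profile for $k=1$ is due to Olesker-Taylor and Schmid~\cite{OS}.

Less is known for more urns. For mean-field swaps of single balls, Scarabotti~\cite{Sc} proved cutoff and Shen~\cite{Sh} found the profile. Nestoridi and White~\cite{NW} bounded the mixing time of the cyclic rule, in which each urn passes $k$ balls to the next, and its precise value is asked for in~\cite[Question 3]{EN}. The works closest to ours are those of Goenka, Hermon and Schmid~\cite{GHS} and Goenka and Prodromidis~\cite{GP}. There the number of urns is fixed, one ball is drawn from each urn, and the drawn balls are randomly permuted in continuous time. The first paper proves cutoff. The second finds the mixing time up to the size of the window and, under spectral conditions, a Gaussian profile. In these results the mixing time agrees with that of independent balls, in the spirit of Oliveira's conjecture for the interchange process~\cite{Ol}.

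We allow the number of piles to grow polynomially, and we allow any number of cards to move in a round.

\begin{Assumption}\label{ass}
The constants $q\ge2$ and $\delta\in(0,1/4]$ are fixed, and $n\ge N^{1/2+\delta}$.
\end{Assumption}

The piles and the rule may depend on $N$ in any way, and all limits are as $N\to\infty$. Our first result needs no further hypothesis.

\begin{Theorem}\label{thm:double}
Suppose Assumption~\ref{ass} holds, and let $t=t(N)\ge1$.
\begin{itemize}
\item[(i)] $d(t)\ge 1-24q/\min\{a(t),N^{2\delta}\}$.
\item[(ii)] If $a(t)=o(\sqrt N)$, then $d(2t)\to0$.
\end{itemize}
In particular, for each $\epsilon\in(0,1)$ and all large $N$,
\[
\tmix(\epsilon)\le 2t_*\qquad\text{and}\qquad \tmix(\epsilon)\le 2\,\tmix(1-\epsilon).
\]
\end{Theorem}

For normal rules the factor two disappears and the whole curve $d(t)$ can be computed. Let $\Phi$ be the standard normal distribution function.

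\begin{Theorem}\label{thm:normal}
Suppose Assumption~\ref{ass} holds and $DD^T=D^TD$. Uniformly over all even $t\ge2$ and all $t\ge5/\delta$,
\begin{equation}\label{eq:profile}
d(t)=2\Phi\Big(\tfrac12\sqrt{a(t)}\Big)-1+o(1).
\end{equation}
If $\rho<1$, then $\tmix(\epsilon)=t_*+O_\epsilon(1+1/\gamma)$. In particular there is cutoff, with window $1+1/\gamma$, whenever $t_*\to\infty$.
\end{Theorem}

This covers swaps along the edges of any weighted graph of piles, and every translation-invariant rule on an abelian group of piles. For the $(n,k)$-model it gives
\[
d(t)=2\Phi\big(\sqrt{n/2}\,|1-2k/n|^t\big)-1+o(1),
\]
with no condition on $k$. For the cyclic rule it gives~\eqref{eq:profile} with
\[
a(t)=N\sum_{j=1}^{m-1}\Big(1-\frac{4k(n-k)}{n^2}\sin^2\frac{\pi j}{m}\Big)^t .
\]
When there are few piles, normality is not needed to locate the mixing time.

\begin{Theorem}\label{thm:few}
Suppose Assumption~\ref{ass} holds, $m=o(\log N)$ and $\rho<1$. For each $\epsilon\in(0,1)$,
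\[
\tmix(\epsilon)=(1+o(1))\frac{\log N}{2\gamma}+O(m).
\]
In particular, if $m$ is bounded, every rule whose mixing time diverges has cutoff.
\end{Theorem}

The following examples mark the limits of these results. All have equal piles and a deterministic rule.

\begin{Proposition}\label{prop:ex}
\begin{itemize}
\item[(a)] There are models satisfying Assumption~\ref{ass} with $t_*\to\infty$ and $\tmix(\epsilon)=2t_*$ for every $\epsilon\in(0,1)$ and all large $N$.
\item[(b)] There are models satisfying Assumption~\ref{ass} whose mixing time diverges and which have no cutoff.
\item[(c)] There are models with $n=\sqrt N$ and $D=0$ for which $\liminf d(2)>0$.
\end{itemize}
\end{Proposition}

By (a), independent cards need not predict the mixing time of the deck, however large the piles are. By (c), neither Theorem~\ref{thm:double}(ii) nor~\eqref{eq:profile} holds with $\delta=0$. We do not know whether $2$ is the best bound on the ratio $\tmix(\epsilon)/\tmix(1-\epsilon)$.

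\section{Proof outline}

\subsection{The lower bound}

Carlen, Lieb and Loss~\cite{CLL} proved a H\"older-type inequality for a uniform permutation, and Eberhard~\cite{Eb} used it to prove concentration of sums $\sum_xf(x,\sigma(x))$. We observe that the inequality is preserved, with no loss, under composition. Such sums therefore concentrate for every $q$-shuffle, however long it is. Chebyshev's inequality then gives Theorem~\ref{thm:double}(i). This is the only information about the transfer rule that the proofs use.

\subsection{The upper bound}

We split the shuffle into two halves and use Fourier analysis on $S_N$. The \emph{level} of a partition $\lambda$ of $N$ is $N-\lambda_1$.

\textbf{Step 1}. For each half, we discard the unlikely event that some color count is far from its mean. What remains has density at most $\exp(o(N^{1-\delta}))$.

\textbf{Step 2}. At a level $\ell\le N^{1-\delta}$, we expand the transition operator of one half in Charlier polynomials of the counts. The leading term is $D^{\otimes\ell}$. Each other term contains a fluctuation tensor, whose norm we bound by testing the shuffle against an independent copy of itself. The use of two copies is familiar from second moment bounds for mixtures~\cite{IS}.

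\textbf{Step 3}. We multiply the halves using H\"older's inequality for Schatten norms. Each card in a fluctuation tensor costs $o((\ell/N)^{1/4})$ per half, and two halves are just enough to offset the dimensions of the representations. The higher levels are handled by Step 1 and Gowers' argument for quasirandom groups~\cite{Go}.

\textbf{Step 4}. For normal rules, the resulting $L^2$ bound is asymptotically equal to the contribution of a single linear statistic. A central limit theorem for that statistic identifies the density.

Separating the low levels to obtain a profile goes back to Teyssier~\cite{Te}. Permanent inequalities have also been applied recently to the Thorp shuffle~\cite{OA}.

\section{Lower bound}

\subsection{Auxiliary lemmata}

The four lemmata below are proved in Section~\ref{sec:aux}. Only the first is needed for the lower bound.

\begin{Lemma}\label{lem:conc}
Let $\sigma$ be a $q$-shuffle and $f$ a real $N\times N$ matrix. Put $Y=\sum_xf(x,\sigma(x))$ and $v=\sum_x\E f(x,\sigma(x))^2$. Then $\Var Y\le2qv$. If all entries satisfy $|f(x,y)|\le1/q$, then also $\E e^{Y-\E Y}\le e^{qv}$.
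\end{Lemma}

The next lemma is a version of Hoeffding's combinatorial central limit theorem~\cite{Ho,Bo}.

\begin{Lemma}\label{lem:stein}
Let $u$ be uniform on $H$, for any partition into piles with $n\ge2$. Let $g$ be a real matrix with entries bounded by $\eta$ in absolute value, and put $S=\sum_xg(x,u(x))$. Let $\bar g_i$ be the restriction of $g$ to $A_i\times A_i$, centered to have zero row and column sums. Then $V:=\Var S=\sum_i\|\bar g_i\|_2^2/(n_i-1)$, and for a universal constant $C$,
\[
\big|\E e^{is(S-\E S)}-e^{-s^2V/2}\big|\le C\eta V|s|^3\qquad(s\in\RR).
\]
\end{Lemma}

Define the monic Charlier polynomials $Q_h$ by
\begin{equation}\label{eq:charlier}
\sum_{h\ge0}Q_h(x;\nu)\frac{w^h}{h!}=(1+w)^xe^{-\nu w}.
\end{equation}
In particular $Q_0=1$ and $Q_1=x-\nu$. Put $C_0=e^{10}$.

\begin{Lemma}\label{lem:charlier}
If $\beta\ge1$, $0\le\nu\le\beta$, and $x\ge0$ is an integer with $|x-\nu|\le3\sqrt\beta$, then
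\[
|Q_h(x;\nu)|\le(5\beta)^h\qquad\text{and}\qquad Q_h(x;\nu)^2\le h!\,(C_0\beta)^h .
\]
\end{Lemma}

\begin{Lemma}\label{lem:dim}
Let $N$ be large and $1\le\ell\le N/10$. If $\lambda\vdash N$ has at most $\sqrt N$ rows and level greater than $\ell$, then $\dim\lambda\ge2^{\ell-1}$.
\end{Lemma}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:double}(i)]
A product of rounds is a round, so we may take $t=1$. Set
\[
f(x,y)=\frac{D(x,y)}{M(x,y)+1/N},\qquad w=\sum_{x,y}\frac{D(x,y)^2}{M(x,y)+1/N}.
\]
The means of $Y=\sum_xf(x,\sigma(x))$ under $\mu$ and $\pi$ differ by $w$. By Lemma~\ref{lem:conc}, its two variances sum to at most $2qw$. Chebyshev's inequality at the midpoint of the means gives $1-d(1)\le8q/w$.

If every entry of $M$ is at most $2/N$, then $w\ge a(1)/3$. Otherwise, since $M$ is constant on each block $A_i\times A_j$, at least $n^2$ entries exceed $2/N$. Each contributes at least $1/(3N)$ to $w$, so $w\ge N^{2\delta}/3$.
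\end{proof}

\section{Estimates for one half of the shuffle}\label{sec:half}

From now on Assumption~\ref{ass} holds and $N$ is large. Note that $m\le N/n\le N^{1/2-\delta}$. Call a round \emph{half-mixed} if
\begin{equation}\label{eq:half}
\|D\|_4\le N^{-1/4+\delta/10}.
\end{equation}
Since $D$ has rank at most $m$, this implies
\begin{equation}\label{eq:half2}
\|D\|_2^2\le\sqrt m\,\|D\|_4^2\le N^{-1/4-3\delta/10}.
\end{equation}
Throughout this section $\sigma$ is a half-mixed round with law $\mu$. All estimates are uniform in $\sigma$.

\subsection{Typical counts}

A \emph{cell} is a pair $c=(i,j)$ of piles. Let $X_c$ be the number of cards that $\sigma$ takes from $A_i$ to $A_j$, and let $D_c$ be the value of $D$ on $A_i\times A_j$. Put
\[
\nu_c=\E X_c=n_in_j\Big(\frac1N+D_c\Big),\qquad L=q\log N,\qquad \beta_c=L(\nu_c+L),
\]
and define the event
\[
\cG=\big\{|X_c-\nu_c|\le3\sqrt{\beta_c}\ \text{ for all cells }c\big\}.
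\]
Let $\mu^\circ$ be the restriction of $\mu$ to $\cG$, not renormalized. The table $(X_c)$ determines the double coset $H\sigma H$ and is constant on it. Hence $\mu^\circ$, like $\mu$, is invariant under $H$ on both sides. Finally, let $U$ be the orthogonal projection of $\RR^N$ onto vectors that are constant on piles, and put $\widehat M=UP_\sigma U$. This matrix equals $X_c/(n_in_j)$ on $A_i\times A_j$.

\begin{Lemma}\label{lem:typ}
We have $\PP(\cG)\ge1-2/N$. Moreover:
\begin{itemize}
\item[(i)] $N!\max\mu^\circ\le\exp(o(N^{1-\delta}))$.
\item[(ii)] Every row and column of $D$ has squared Euclidean norm $o(1/N)$. On $\cG$, the same holds for $\widehat M-J$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $s=(\log N)/\sqrt{\beta_c}$, so that $s\le1/q$ and $qs^2\nu_c\le\log N$. Lemma~\ref{lem:conc} gives $\E e^{\pm s(X_c-\nu_c)}\le N$. Thus the condition on the cell $c$ fails with probability at most $2N^{-2}$. There are at most $N$ cells.

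For (i), note that $N!\mu(\sigma)$ is at most the reciprocal of
\[
\pi(H\sigma H)=\frac{(\prod_in_i!)^2}{N!\prod_cX_c!}.
\]
Write $\nu_c^0=n_in_j/N\ge N^{2\delta}$. The bounds $(x/e)^x\le x!\le eN(x/e)^x$, valid for $0\le x\le N$, give
\[
\log\big(N!\mu(\sigma)\big)\le(m^2+1)\log(eN)+\sum_cX_c\log\frac{X_c}{\nu_c^0}.
\]
On $\cG$ the last sum is at most
\[
\sum_c\frac{(X_c-\nu^0_c)^2}{\nu_c^0}\le2N\|D\|_2^2+18\sum_c\frac{\beta_c}{\nu_c^0}\le2N^{3/4-3\delta/10}+36LN^{1-2\delta},
\]
where we used $\sum_c\beta_c=L(N+m^2L)\le2LN$. Since $\delta\le1/4$, all terms are $o(N^{1-\delta})$.

For (ii), each row of $D$ is repeated at least $n$ times, so its squared norm is at most $\|D\|_\op^2/n=o(1/N)$. On $\cG$, a row of $\widehat M-M$ indexed by $x\in A_i$ has squared norm at most
\[
\sum_j\frac{9\beta_{(i,j)}}{n_i^2n_j}\le\frac{9L(n_i+mL)}{n_i^2n}=O(L/n^2)=o(1/N).
\]
Columns are treated in the same way.
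\end{proof}

\subsection{The fluctuation tensors}

For a word $\bi=(i_1,\dots,i_r)$ in $\{1,\dots,m\}$, put $n_\bi=n_{i_1}\cdots n_{i_r}$. For two words $\bi,\bj$ of the same length, let $h_c=h_c(\bi,\bj)$ be the number of indices $s$ with $(i_s,j_s)=c$. Define an $m^r\times m^r$ matrix by
\[
\Psi_r(\bi,\bj)=\frac1{\sqrt{n_\bi n_\bj}}\,\E\Big[\prod_cQ_{h_c}(X_c;\nu_c)\,;\,\cG\Big].
\]
In particular $\Psi_0=\PP(\cG)\le1$.

\begin{Lemma}\label{lem:psi}
For $1\le r\le N^{1-\delta}$ we have $\|\Psi_r\|_2^2\le\big(eN^{-\delta/4}\sqrt{r/N}\big)^r$.
\end{Lemma}

\begin{proof}
Let $X'$ and $\cG'$ refer to an independent copy of $\sigma$. Set
\[
z=N^{\delta/4}\sqrt{rN},\qquad z_c=\frac z{n_in_j},\qquad
F_c=\sum_{h\ge0}\frac{z_c^h}{h!}\,Q_h(X_c;\nu_c)\,Q_h(X'_c;\nu_c).
\]
There are $s!/\prod_ch_c!$ pairs of words of length $s$ with given multiplicities $(h_c)$. Therefore
\begin{equation}\label{eq:gen}
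\sum_{s\ge0}\frac{z^s}{s!}\|\Psi_s\|_2^2=\E\Big[\prod_cF_c\,;\,\cG\cap\cG'\Big].
\end{equation}
The series converge absolutely by Lemma~\ref{lem:charlier}. It is enough to show that the right side is at most $e^r$, for then $\|\Psi_r\|_2^2\le r!(e/z)^r\le(er/z)^r$.

Call a cell \emph{light} if $C_0z_c\beta_c\le1/2$, and \emph{heavy} otherwise. Work on $\cG\cap\cG'$. For a heavy cell, the first bound of Lemma~\ref{lem:charlier} gives $|F_c|\le\exp(25z_c\beta_c^2)$. For a light cell, the second bound shows that the $h$-th term of $F_c$ is at most $(C_0z_c\beta_c)^h$ in absolute value. Hence
\[
0\le F_c\le\exp\big(z_c(X_c-\nu_c)(X'_c-\nu_c)+2C_0^2z_c^2\beta_c^2\big).
\]
Insert these bounds in~\eqref{eq:gen}, drop the event $\cG$, and condition on $X'$. We apply Lemma~\ref{lem:conc} to the matrix $f$ equal to $z_c(X'_c-\nu_c)$ on the block of each light cell $c$, and to zero elsewhere. On $\cG'$ we have $|f|\le3z_c\sqrt{\beta_c}\le1/q$, because $\sqrt{\beta_c}\ge L\ge q$. Also $v\le9\sum_cz_c^2\beta_c^2$. So~\eqref{eq:gen} is at most
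\begin{equation}\label{eq:two}
\exp\Big((2C_0^2+9q)\sum_cz_c^2\beta_c^2+25\sum_{c\text{ heavy}}z_c\beta_c^2\Big).
\end{equation}
We show that both sums are $o(r)$.

Since $L\le n^2/N$, we have $z_c\beta_c\le zL(2/N+|D_c|)$. Using $m\le N/n$ and $\sum_cD_c^2\le\|D\|_2^2/n^2\le1/n^2$, we get
\[
\sum_cz_c^2\beta_c^2\le\frac{10z^2L^2}{n^2}\le10L^2N^{-3\delta/2}\,r=o(r).
\]

Next, $zL/N\le LN^{-\delta/4}\to0$. A heavy cell therefore satisfies $|D_c|\ge2/N$ and $zL|D_c|\ge1/(4C_0)$. By~\eqref{eq:half},
\[
zL|D_c|\le\frac{zL\|D\|_\op}n\le L\sqrt r\,N^{-1/4-\delta/2}.
\]
So there are no heavy cells if $r\le\sqrt N$. If $r>\sqrt N$, then~\eqref{eq:half2} gives
\[
\sum_{c\text{ heavy}}z_c\beta_c^2=\sum_{c\text{ heavy}}(z_c\beta_c)^2\frac{n_in_j}z\le4zL^2\|D\|_2^2\le4L^2\sqrt r\,N^{1/4-\delta/20}=o(r).
\]
Thus~\eqref{eq:two} is at most $e^r$.
\end{proof}

\subsection{The operator at a given level}

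Let $\Omega_\ell$ be the set of $\ell$-tuples of distinct positions. Give $\RR^{\Omega_\ell}$ the standard inner product, and let $(T_\sigma G)(x_1,\dots,x_\ell)=G(\sigma(x_1),\dots,\sigma(x_\ell))$. Write $\lambda^*$ for $\lambda$ with its first row removed.

By Young's rule~\cite{Sa}, this representation contains only partitions of level at most $\ell$, and a partition $\lambda$ of level $\ell$ occurs $\dim\lambda^*$ times. Let $\cH_\ell$ be the sum of the isotypic components of level exactly $\ell$. A function that does not depend on one of its coordinates lies in a copy of $\RR^{\Omega_{\ell-1}}$, and so is orthogonal to $\cH_\ell$.

Let $T_\ell$ be the restriction of $\E[T_\sigma;\cG]$ to $\cH_\ell$, and set $\kappa_\ell=\exp(\ell\min\{1,\ell/n\})$.

\begin{Proposition}\label{prop:level}
For $1\le\ell\le N^{1-\delta}$ and $p\ge2$,
\[
\|T_\ell\|_p\le\kappa_\ell\Big(\|D\|_p+2N^{-\delta/8}(\ell/N)^{1/4}\Big)^\ell .
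\]
\end{Proposition}

\begin{proof}
Because $\mu^\circ$ is bi-invariant, $T_\ell$ maps into the $H$-invariant vectors and vanishes on their orthogonal complement. It suffices to bound it on the $H$-invariant vectors.

An $H$-invariant function $F$ depends on a tuple only through its word of piles $\bi$. Define $\iota F\in(\RR^m)^{\otimes\ell}$ by $(\iota F)(\bi)=\sqrt{n_\bi}\,F(\bi)$ if some tuple has word $\bi$, and by $0$ otherwise. Write $(x)_h=x(x-1)\cdots(x-h+1)$. If the letter $i$ occurs $h_i\le n_i$ times in $\bi$, then $\prod_i(n_i)_{h_i}$ tuples have this word. The elementary bound $(x)_h\ge x^he^{-h^2/x}$, for $0\le h\le x$, shows that this number is at least $n_\bi/\kappa_\ell$. Hence
\begin{equation}\label{eq:iota}
\|\iota\|_\op^2\le\kappa_\ell.
\end{equation}

For $g\in(\RR^m)^{\otimes\ell}$, let $g^\sharp$ be the function on $\Omega_\ell$ equal to $g(\bj)/\sqrt{n_\bj}$ on tuples with word $\bj$. Then $(\iota G)^\sharp=G$ for invariant $G$. The number of tuples with word $\bi$ that $\sigma$ maps to tuples with word $\bj$ is $\prod_c(X_c)_{h_c}$. Thus, for invariant $F$,
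\[
\langle F,T_\sigma g^\sharp\rangle=\langle\iota F,R_\sigma g\rangle,\qquad\text{where}\quad R_\sigma(\bi,\bj)=\frac{\prod_c(X_c)_{h_c}}{\sqrt{n_\bi n_\bj}}.
\]

Let $\omega\in\RR^m$ be the unit vector with $\omega_i=\sqrt{n_i/N}$, and put $\Pi=I-\omega\omega^T$. The difference $g-\Pi^{\otimes\ell}g$ is a sum of tensors having $\omega$ as one factor. For such a tensor $g_0$, neither $g_0^\sharp$ nor $T_\sigma g_0^\sharp$ depends on the corresponding coordinate. Consequently, for invariant $F,G\in\cH_\ell$,
\begin{equation}\label{eq:factor}
\langle F,T_\ell G\rangle=\big\langle\iota F,\ \E[R_\sigma;\cG]\,\Pi^{\otimes\ell}\,\iota G\big\rangle .
\end{equation}

By~\eqref{eq:charlier}, $(x)_h=\sum_s\binom hs\nu^{h-s}Q_s(x;\nu)$. Applying this in every cell yields
\[
\E[R_\sigma;\cG]=\sum_{S\subseteq\{1,\dots,\ell\}}\Psi_{|S|}\otimes B^{\otimes(\ell-|S|)},\qquad B_{ij}=\frac{\nu_{(i,j)}}{\sqrt{n_in_j}},
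\]
where $\Psi_{|S|}$ acts on the factors indexed by $S$ and $B$ acts on the others. The matrix $B$ represents $M$ in the orthonormal basis $\mathbf 1_{A_i}/\sqrt{n_i}$. Therefore $B\Pi=B-\omega\omega^T$ represents $D$, and $\|B\Pi\|_p=\|D\|_p$.

Schatten norms are multiplicative under tensor products, and $\|\cdot\|_p\le\|\cdot\|_2$. So~\eqref{eq:iota} and~\eqref{eq:factor} give
\[
\|T_\ell\|_p\le\kappa_\ell\sum_{r=0}^\ell\binom\ell r\|D\|_p^{\ell-r}\|\Psi_r\|_2 .
\]
By Lemma~\ref{lem:psi}, $\|\Psi_r\|_2\le(2N^{-\delta/8}(\ell/N)^{1/4})^r$ for $r\le\ell$. The binomial theorem finishes the proof.
\end{proof}

\section{The upper bound and the profile}

Let $\sigma_1,\sigma_2$ be independent rounds, whose laws may differ. We use the notation of Section~\ref{sec:half} with a subscript $1$ or $2$. The product $\sigma_1\sigma_2$ has centered one-card matrix $D_1D_2$. Put $\Lambda=N!\,(\mu_1^\circ*\mu_2^\circ)$. If both rounds are half-mixed, Lemma~\ref{lem:typ} gives
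\begin{equation}\label{eq:tv}
\E_\pi\Lambda=1-O(1/N),\qquad\|\mu_1*\mu_2-\pi\|_{TV}=\tfrac12\E_\pi|\Lambda-1|+O(1/N).
\end{equation}

\subsection{Multiplying the two halves}

\begin{Proposition}\label{prop:L2}
Fix $b\ge0$. Suppose that $1/p_1+1/p_2=1/2$, and that for $i=1,2$,
\[
|1/p_i-1/4|\le\delta/20\qquad\text{and}\qquad N\|D_i\|_{p_i}^{p_i}\le b+o(1).
\]
Then both rounds are half-mixed, and $\E_\pi\Lambda^2\le e^b+o(1)$.
\end{Proposition}

\begin{proof}
Since $D_i$ has rank at most $\sqrt N$, we have $\|D_i\|_4\le N^{\delta/40}\|D_i\|_{p_i}=O(N^{-1/4+3\delta/40})$. This gives~\eqref{eq:half}.

Let $Z_i(\lambda)$ be the Fourier transform of $\mu_i^\circ$ at the irreducible representation $\lambda$. The Plancherel formula reads
\[
\E_\pi\Lambda^2=\sum_\lambda\dim\lambda\,\|Z_1(\lambda)Z_2(\lambda)\|_2^2 .
\]
The trivial representation contributes at most $1$.

Consider a level $1\le\ell\le N^{1-\delta}$. A standard tableau is determined by its part below the first row, so $\dim\lambda\le\binom N\ell\dim\lambda^*$. The contribution of level $\ell$ is therefore at most
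\[
\frac{N^\ell}{\ell!}\|T_{\ell,1}T_{\ell,2}\|_2^2\le\frac{N^\ell}{\ell!}\|T_{\ell,1}\|_{p_1}^2\|T_{\ell,2}\|_{p_2}^2,
\]
by H\"older's inequality for Schatten norms. Write $N^\ell=N^{2\ell/p_1}N^{2\ell/p_2}$ and put $\eta_N=2N^{-3\delta/40}$. By Proposition~\ref{prop:level}, the contribution is at most
\[
\frac{\kappa_\ell^4}{\ell!}\prod_{i=1}^2\Big((b+o(1))^{1/p_i}+\eta_N\ell^{1/4}\Big)^{2\ell}.
\]
For fixed $\ell$ this tends to $b^\ell/\ell!$. Since $\kappa_\ell\le e^\ell$ and $\ell!\ge(\ell/e)^\ell$, it is always at most $(C/\ell+C\eta_N^4)^\ell$, where $C$ depends only on $b$. For large $N$ this is below the summable sequence $(C/\ell+1/2)^\ell$. By dominated convergence, the levels $1\le\ell\le N^{1-\delta}$ contribute at most $e^b-1+o(1)$.

It remains to treat the higher levels. By Young's rule, a partition with more than $m$ rows has no nonzero $H$-invariant vector, and then $Z_i(\lambda)=0$. The other partitions have dimension at least $2^{\lfloor N^{1-\delta}\rfloor-1}$ by Lemma~\ref{lem:dim}. Their total contribution is thus at most
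\[
2^{1-\lfloor N^{1-\delta}\rfloor}\prod_{i=1}^2\sum_\lambda\dim\lambda\,\|Z_i(\lambda)\|_2^2
\le2^{1-\lfloor N^{1-\delta}\rfloor}\prod_{i=1}^2\big(N!\max\mu_i^\circ\big).
\]
This tends to zero by Lemma~\ref{lem:typ}(i).
\end{proof}

Taking $b=0$ and $p_1=p_2=4$, and using~\eqref{eq:tv}, we obtain the following criterion:
\begin{equation}\label{eq:crit}
N\|D_1\|_4^4+N\|D_2\|_4^4\to0\quad\Longrightarrow\quad\|\mu_1*\mu_2-\pi\|_{TV}\to0 .
\end{equation}

\begin{Remark}
Each $\sigma_i$ may be a product of rounds with different laws. So~\eqref{eq:crit} also applies when the transfer rule changes with time.
\end{Remark}

\subsection{A central limit theorem}

\begin{Proposition}\label{prop:clt}
Suppose that $\sigma_1,\sigma_2$ are half-mixed and that $N\|D_1D_2\|_2^2\to a\in(0,\infty)$. Put $f=ND_1D_2$ and $Y(\sigma)=\sum_xf(x,\sigma(x))$. Then $Y$ converges in law to $\mathcal N(0,a)$ under $\pi$, and to $\mathcal N(a,a)$ under $\mu_1*\mu_2$.
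\end{Proposition}

\begin{proof}
The matrix $f$ is constant on blocks, has zero row and column sums, and satisfies $\|f\|_2^2=(a+o(1))N$. Its entries are at most $\|f\|_2/n=o(1)$ in absolute value. The claim under $\pi$ follows from Lemma~\ref{lem:stein} with a single pile.

For the second claim, represent the shuffle as $\sigma_1u\sigma_2$ with $u$ independent and uniform on $H$. Then
\[
Y=\sum_wg(w,u(w)),\qquad g(w,w')=f\big(\sigma_1^{-1}(w),\sigma_2(w')\big).
\]
By Lemma~\ref{lem:stein}, it suffices to show that the mean and variance of $Y$ given $\sigma_1,\sigma_2$ both tend to $a$ in probability. We will repeatedly use Lemma~\ref{lem:typ}(ii) together with the Cauchy--Schwarz inequality.

We start with the variance, on $\cG_1\cap\cG_2$. Every entry of $\widehat M_1\widehat M_2=J+(\widehat M_1-J)(\widehat M_2-J)$ is $(1+o(1))/N$. If $g_i$ is the restriction of $g$ to $A_i\times A_i$, then
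\[
\sum_i\frac{\|g_i\|_2^2}{n_i}=\sum_{x,y}f(x,y)^2(\widehat M_1\widehat M_2)(x,y)=a+o(1).
\]
Centering $g_i$ lowers the left side by at most the sum of the squares of all the row and column means. The mean of column $w'$ is $\sum_x(\widehat M_1-J)(x,w')f(x,\sigma_2(w'))$. Its square is at most $o(1/N)\sum_xf(x,\sigma_2(w'))^2$, and the sum over $w'$ is $o(1)$. The row means are handled symmetrically. So the conditional variance is $a+o(1)$.

The conditional mean is $\langle f,\widehat M_1\widehat M_2\rangle$. Given $\sigma_2$, it equals $\sum_x\varphi(x,\sigma_1(x))$ with $\varphi=f(\widehat M_2-J)^T$. On $\cG_2$ we have $\varphi(x,w)^2\le o(1/N)\sum_yf(x,y)^2$. By Lemma~\ref{lem:conc}, this sum differs from its mean $\langle f,M_1\widehat M_2\rangle$ by $o(1)$ in probability. In turn,
\[
\langle f,M_1\widehat M_2\rangle=\sum_w\varphi'(w,\sigma_2(w)),\qquad\varphi'=D_1^Tf,
\]
and $\varphi'(w,y)^2\le o(1/N)\sum_xf(x,y)^2$. Since $\sigma_2$ is a bijection, Lemma~\ref{lem:conc} applies with $v=o(1)$. Hence this sum differs by $o(1)$ in probability from its mean $\langle f,M_1M_2\rangle=a+o(1)$.
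\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Part (i) was proved above. For (ii), we have $N\|D^t\|_4^4\le N\|D^t\|_2^4=a(t)^2/N\to0$, so~\eqref{eq:crit} applies with each $\sigma_i$ a product of $t$ rounds. Taking $t=t_*$ gives the first consequence. For the second, take $t=\tmix(1-\epsilon)$, which we may assume is finite. For large $N$ we have $t\ge1$, and $a(t)\le24q/\epsilon$ by (i). Now apply (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
It is enough to prove~\eqref{eq:profile} along sequences $t=t(N)$ for which $a(t)\to a\in[0,\infty]$. If $a=\infty$, it follows from Theorem~\ref{thm:double}(i).

Suppose $a<\infty$. Let $\sigma_1$ and $\sigma_2$ consist of $t_1=\lfloor t/2\rfloor$ and $t_2=\lceil t/2\rceil$ rounds, and put $p_i=2t/t_i$. Then $1/p_1+1/p_2=1/2$, and the restriction on $t$ gives $|1/p_i-1/4|\le\delta/20$. Since $D$ is normal, the singular values of its powers are the powers of its singular values. Hence $N\|D^{t_i}\|_{p_i}^{p_i}=a(t)$, and Proposition~\ref{prop:L2} yields
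\[
\E_\pi\Lambda^2\le e^a+o(1).
\]
If $a=0$, we are done by~\eqref{eq:tv}.

If $a>0$, let $Z\sim\mathcal N(0,a)$ and let $\varphi$ be bounded and continuous. By Proposition~\ref{prop:clt},
\[
\E_\pi\varphi(Y)^2\to\E\varphi(Z)^2,\qquad\E_\pi\Lambda\varphi(Y)\to\E\varphi(Z+a)=\E e^{Z-a/2}\varphi(Z).
\]
As $\E(e^{Z-a/2})^2=e^a$, it follows that
\[
\limsup\E_\pi\big(\Lambda-\varphi(Y)\big)^2\le\E\big(e^{Z-a/2}-\varphi(Z)\big)^2 .
\]
The right side can be made arbitrarily small by the choice of $\varphi$. Therefore
\[
\tfrac12\E_\pi|\Lambda-1|\to\tfrac12\E|e^{Z-a/2}-1|=2\Phi(\sqrt a/2)-1,
\]
which proves~\eqref{eq:profile}.

Finally, normality gives $a(t+s)\le e^{-2\gamma s}a(t)$. Thus $a(t)\le e^{-2C}$ for $t\ge t_*+C/\gamma$, and $a(t)\ge e^{2C}$ for $1\le t\le t_*-1-C/\gamma$. Taking $C$ large, the estimate on $\tmix(\epsilon)$ follows from~\eqref{eq:profile} at even times and from Theorem~\ref{thm:double}(i). Since $a(t)\ge N\rho^{2t}$, we have $t_*\ge(\log N)/(2\gamma)$. So $1+1/\gamma=o(t_*)$ whenever $t_*\to\infty$.
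\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
If $\rho=0$, then $D^m=0$ and $d(2m)\to0$ by~\eqref{eq:crit}. Suppose $\rho>0$ and fix $\eta\in(0,1)$. For $1\le t\le(1-\eta)(\log N)/(2\gamma)$ we have $a(t)\ge N\rho^{2t}\ge N^\eta$. The lower bound follows from Theorem~\ref{thm:double}(i).

For the upper bound, let $s=\lceil1/\gamma\rceil$, and let $A$ be the restriction of $D^s$ to the $m$-dimensional range of $U$. Then $\|A\|_\op\le1$, and the eigenvalues $\theta_1,\dots,\theta_m$ of $A$ have modulus at most $e^{-\gamma s}$. For $h\ge m$, Newton's interpolation formula and the Cayley--Hamilton theorem give
\[
A^h=\sum_{j=0}^{m-1}c_j\prod_{i=1}^j(A-\theta_iI),
\]
where $c_j$ is the sum of the $\binom hj$ monomials of degree $h-j$ in $\theta_1,\dots,\theta_{j+1}$. Consequently
\[
\|A^h\|_\op\le e^{-\gamma s(h-m)}\sum_{j<m}\binom hj2^j\le e^{-\gamma s(h-m)}(2eh/m)^m .
\]
Take $h=m+\lceil(1+\eta)(\log N)/(4\gamma s)\rceil\le m+\log N$. Since $m=o(\log N)$, we have $(2eh/m)^m=N^{o(1)}$. Hence $N\|D^{sh}\|_4^4\le mN^{-\eta+o(1)}\to0$, and~\eqref{eq:crit} gives $d(2sh)\to0$. It remains to note that
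\[
2sh\le(1+\eta)\frac{\log N}{2\gamma}+2(m+1)\Big(1+\frac1\gamma\Big),
\]
and that $m/\gamma=o((\log N)/\gamma)$.
\end{proof}

\section{Examples}

We prove Proposition~\ref{prop:ex}. With equal piles, any matrix $K$ of nonnegative integers with row and column sums $n$ comes from a deterministic rule. It therefore suffices to describe the one-card chain $K/n$.

\begin{proof}[Proof of (a)]
Let $r\to\infty$. Index the piles by words in $\{0,1\}^r$, and take $n$ even with $n\ge N^{1/2+\delta}$. The pile $b_1\cdots b_r$ sends half its cards to $b_2\cdots b_r0$ and half to $b_2\cdots b_r1$. This is the de Bruijn chain, which appears in~\cite{GP} for a different purpose. We have $a(t)=N(2^{r-t}-1)$ for $1\le t\le r$. Thus $t_*=r$, and $d(2r)\to0$ by Theorem~\ref{thm:double}.

Consider the $N/2$ cards whose initial pile has last digit $0$. After $r-1$ rounds they exactly fill the piles with first digit $0$. Round $r$ appends the digit $0$ for exactly half of them. After $r-1$ further rounds, that digit is the first one. So at time $2r-1$, exactly $N/4$ of these cards lie in piles with first digit $0$. Under $\pi$ this hypergeometric event has probability $O(N^{-1/2})$. Hence $d(2r-1)\to1$.
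\end{proof}

\begin{proof}[Proof of (b)]
Let $r\to\infty$ and $s=r8^r$. Index the piles by $\{0,1\}^{3r}$, and take $n=r^38^{3r}$. Then $N=s^4/r$ and $n\ge N^{3/4}$. In the one-card chain, shift the word to the left and append a uniform digit. Then flip the digits in places $r$ and $2r$ independently, each with probability $(1-1/s)/2$. This chain is doubly stochastic. Since $8s^2$ divides $n$, the entries of $K$ are integers.

Let $w_r=w_{2r}=1/s$, let $w_i=0$ for $i\ge3r$, and let $w_i=1$ otherwise. The chain maps the character $\prod_{i\in S}(-1)^{b_i}$ to $\prod_{i\in S}w_i(-1)^{b_{i+1}}$. So the nonzero singular values of $D^t$ are the nonzero products $\prod_{i\in S}(w_iw_{i+1}\cdots w_{i+t-1})$ over nonempty $S\subseteq\{1,\dots,3r\}$. It follows that
\[
N\|D^r\|_4^4=N\big((1+s^{-4})^{2r}-1\big)\to2,
\]
and that for $2r\le t\le3r$,
\[
a(t)=N\big((1+s^{-4})^{3r-t}-1\big)=3-t/r+o(1).
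\]

At time $2r$, Proposition~\ref{prop:L2} gives $\E_\pi\Lambda^2\le e^2+o(1)$. By the Cauchy--Schwarz inequality,
\[
1-d(2r)\ge\E_\pi\min\{\Lambda,1\}\ge\frac{(\E_\pi\Lambda)^2}{1+\E_\pi\Lambda^2}\ge\frac1{1+e^2}-o(1),
\]
which exceeds $1/10$. At time $t=\lfloor5r/2\rfloor$, both halves contain at least $r$ rounds and so are half-mixed, while $a(t)\to1/2$. Proposition~\ref{prop:clt} gives $d(t)\ge2\Phi(2^{-3/2})-1-o(1)$, which also exceeds $1/10$. Thus $\tmix(1/10)\ge\frac54\tmix(9/10)$ for large $r$. The mixing time diverges by Theorem~\ref{thm:double}(i), since $a(t)\ge N$ for $t<r$.
\end{proof}

\begin{proof}[Proof of (c)]
Take $m=n$ and $K_{ij}=1$, so that $D=0$. This is H{\aa}stad's square lattice shuffle~\cite{Ha}. After two rounds, the table $X$ is a sum of $n$ independent uniform permutation matrices, one for each intermediate pile.

Let $W=\sum_c\binom{X_c}2$. This is the total number of agreements over all pairs of these permutations. The numbers of agreements are pairwise independent, with mean and variance $1$. So $W$ has mean and variance $\binom n2$.

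Under $\pi$, the mean of $W$ is $\binom n2\frac n{n+1}$. A transposition changes $W$ by at most the sum of the counts in the cells of the two cards before and after the move, and these counts have bounded second moments. The spectral gap of random transpositions is of order $1/N$~\cite{DS81}, so $\Var_\pi W=O(N)$.

The two means differ by $(\frac12+o(1))\sqrt N$. The Cauchy--Schwarz inequality bounds this difference by
\[
\sqrt{2d(2)}\,\Big(\Var_{\mu^{*2}}W+\E_\pi\big(W-\tbinom n2\big)^2\Big)^{1/2}=O\big(\sqrt{d(2)N}\big).
\]
Hence $\liminf d(2)>0$.
\end{proof}

\section{Proof of the auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
We first show that, for all nonnegative functions $f_1,\dots,f_N$,
\begin{equation}\label{eq:holder}
\E\prod_xf_x(\sigma(x))\le\prod_x\big(\E f_x(\sigma(x))^q\big)^{1/q}.
\end{equation}
This is an equality for deterministic $\sigma$. For a permutation of a fixed set of at most $q$ positions it is H\"older's inequality. For a uniform permutation of a set, it holds with $2$ in place of $q$ by the theorem of Carlen, Lieb and Loss~\cite{CLL}, and hence for every $q\ge2$.

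Now suppose that~\eqref{eq:holder} holds for independent $\sigma$ and $\sigma'$. Put $g_x(y)=(\E f_x(\sigma'(y))^q)^{1/q}$. Conditioning on $\sigma$ gives
\[
\E\prod_xf_x\big(\sigma'(\sigma(x))\big)\le\E\prod_xg_x(\sigma(x))\le\prod_x\Big(\E f_x\big(\sigma'(\sigma(x))\big)^q\Big)^{1/q}.
\]
So~\eqref{eq:holder} holds for $\sigma\sigma'$, and by induction for every $q$-shuffle.

If $|f|\le1/q$, take $f_x(y)=e^{f(x,y)}$ and use $e^s\le1+s+s^2$ for $s\le1$. This gives $\E e^Y\le e^{\E Y+qv}$. For general $f$, apply this bound to $sf$ and let $s\to0$ to get $\Var Y\le2qv$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stein}]
The variance formula is Hoeffding's~\cite{Ho}, applied to each pile. For the estimate we use Stein's method of exchangeable pairs. Replace $g$ by $\bar g_i$ on each $A_i\times A_i$. This centers $S$, and the entries are now bounded by $4\eta$. Write $S=\sum_iS_i$ and $V_i=\Var S_i$, where $S_i$ is the contribution of $A_i$.

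Choose distinct $x,x'\in A_i$ uniformly and exchange their images under $u$. Let $\Delta$ be the resulting change in $S$. Then $|\Delta|\le16\eta$ and $\E[\Delta\mid u]=-2S_i/(n_i-1)$. The old and new permutations form an exchangeable pair, so for smooth $\varphi$,
\[
\E[S_i\varphi(S)]=\frac{n_i-1}4\,\E\big[\Delta\big(\varphi(S+\Delta)-\varphi(S)\big)\big].
\]
Taking $\varphi$ to be the identity gives $V_i=\frac{n_i-1}4\E\Delta^2$.

The variable $\Delta$ is determined by $x,x',u(x),u(x')$. The law of $u$ given these values is obtained from an unconditioned copy by at most two transpositions, which change $S$ by $O(\eta)$. Taylor's formula therefore gives
\[
\E[S_i\varphi(S)]=V_i\,\E\varphi'(S)+O\big(\eta V_i\sup|\varphi''|\big).
\]
Sum over the piles and take $\varphi(y)=e^{isy}$. The characteristic function $\psi$ of $S$ then satisfies $\psi'(s)=-sV\psi(s)+O(\eta Vs^2)$. Integrating proves the lemma.
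\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charlier}]
The hypotheses give $x\le4\beta$. From $Q_h=\sum_s\binom hs(x)_s(-\nu)^{h-s}$ we get $|Q_h|\le(x+\nu)^h\le(5\beta)^h$.

For complex $w$ we have $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$. So for $h\ge1$, on the circle $|w|=\sqrt{h/\beta}$,
\[
\big|(1+w)^xe^{-\nu w}\big|\le\exp\big(|x-\nu||w|+x|w|^2/2\big)\le e^{5h}.
\]
Cauchy's estimate gives $|Q_h|\le h!\,(\beta/h)^{h/2}e^{5h}$. The second bound follows because $h!\le h^h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
If $\lambda_1<\ell$, every hook has length at most $\ell+\sqrt N\le N/(2e)$. The hook length formula gives $\dim\lambda\ge2^N$.

If $\lambda_1\ge\ell$, consider the subdiagram formed by the first $\ell$ boxes of the first row and the first $\ell$ boxes below that row, read row by row. The $j$-th of the lower boxes lies in a column of index at most $j$. So each ballot sequence interleaving the two lists defines a standard tableau of the subdiagram, and this extends to $\lambda$. The number of ballot sequences is the $\ell$-th Catalan number, which is at least $2^{\ell-1}$.
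\end{proof}

\end{document}
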